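\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{Band narrowing and effective mass of the small polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an electron on $\ZZ^d$ coupled to optical phonons and find the exact asymptotics of its lowest energy band as the coupling constant $g$ tends to infinity. The result holds in every dimension, for the Holstein model and for a class of long-range forces. It has two consequences. First, it proves the band narrowing formula of Holstein and of Lang and Firsov, according to which the mass is enhanced by the factor $\exp(g^2)$. Second, it is uniform for hopping amplitudes $t=O(g)$. In this range we find that the classical formula is correct precisely when $t^2\log g/g^2$ tends to $0$, and we give a closed formula which replaces it otherwise. We also determine the quasi-particle weight.
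\end{abstract}

\section{Introduction}
This paper is about an electron which hops on a lattice and deforms it. At strong coupling the electron and its deformation form a small polaron, which moves in a very narrow band. The theory goes back to \cite{Holstein} and \cite{LangFirsov}, and the physics literature is large. Strong coupling expansions can be found in \cite{Marsiglio} and \cite{Stephan}, numerical and variational studies in \cite{AKR}, \cite{BTB} and \cite{Walsh}, and long-range forces in \cite{AK}. On the mathematical side, analyticity of the ground state was proven in \cite{Lowen} (see also \cite{GerlachLowen}), and localisation in a random potential was studied in \cite{MaviSchenker}.

The central prediction of the theory concerns the effective mass. For the continuum Fr\"ohlich polaron the corresponding prediction is the Landau--Pekar power law, which was established in a series of works including \cite{LiebSeiringer}, \cite{BMSV}, \cite{BrooksSeiringer} and \cite{Brooks}. We know of no proof of the lattice formula. It is usually derived from first order perturbation theory in the hopping amplitude. However, the first order term is exponentially small in the coupling, while the second order term decays only like a power. One must therefore control the momentum dependence of the energy with exponential accuracy.

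For the purpose of this introduction we restrict ourselves to the Holstein model, in which the electron interacts only with the oscillator at its own site. Let the phonon frequency be $1$, the hopping amplitude $t>0$ and the coupling constant $g$. Write $E(k)$ for the ground state energy at total momentum $k$, $m_*$ for the effective mass and $m_0=1/(2t)$ for the bare mass. Put $\Delta=t^2/(2g^2)$. As $g$ tends to $\infty$ we obtain the following.
\begin{enumerate}
\item For every fixed $t$,
\begin{equation*}
E(k)-E(0)\sim 2t\ee^{-g^2}\sum_{j=1}^d(1-\cos k_j),\qquad \frac{m_*}{m_0}\sim \ee^{g^2}.
\end{equation*}
These are the formulas of Holstein and of Lang and Firsov.

\item Uniformly for $t\leq Kg$, with $K$ arbitrary, the band has the same shape with $t\ee^{-g^2}$ replaced by
\begin{equation*}
t_*=t\ee^{-g^2}\,\frac{(2^{4d-1}g^2)^{\Delta}}{\Gamma(1+\Delta)}.
\end{equation*}
The classical formulas thus fail when $t$ is of order $g/\sqrt{\log g}$, and they are wrong by a power of $g$ when $t$ is of order $g$. This happens although the usual expansion parameter $t/g^2$ tends to $0$. The formula for $t_*$ describes the crossover from non-adiabatic tunnelling (small $\Delta$) to adiabatic tunnelling (large $\Delta$).
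\end{enumerate}
We also show that the quasi-particle weight is $Z\sim 16^{d\Delta}\ee^{-g^2}$. The approximate relation $Z\approx m_0/m_*$, seen numerically in \cite{BTB}, is therefore asymptotically exact for fixed $t$ and false in the crossover. We do not treat dispersive phonons or the regime where $t$ is of order $g^2$.

That the classical formula overestimates the mass for large $t$ was observed for two sites in \cite{AKR}, and Gamma function prefactors are familiar from the formal semiclassical theory of curve crossings \cite{CaoVoth}. Our proof has three steps. The first is a resolvent estimate. Dam and M\o ller \cite{DamMoller} showed for spin-boson models that a Weyl operator with a large displacement and a fixed coefficient disappears in the norm resolvent sense. We need a quantitative form of this fact with a coefficient of order $g$, in which case an energy shift survives. The second step rewrites the polaron path integral (see \cite{DeRaedt}) in terms of a piecewise deterministic Markov process \cite{Davis}, normalised so that the factor $\ee^{-g^2}$ is extracted exactly. In the third step we construct an explicit approximate solution of the resulting equation, together with a barrier which controls all errors. The band is then read off from the resolvent at a spectral parameter close to the tunnelling rate, as in the resolvent approach to metastability \cite{LMS}.

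\section{Notation and preliminaries}
Let $d\geq 1$. For $x\in\ZZ^d$ we write $\lvert x\rvert=\sum_j\lvert x_j\rvert$, and $x\sim y$ means $\lvert x-y\rvert=1$. The letters $e,e'$ always range over the $2d$ unit vectors. Translations act on $\ell^2(\ZZ^d)$ by $(\tau_x\psi)(y)=\psi(y-x)$.

Let $\cF$ be the bosonic Fock space over $\ell^2(\ZZ^d)$, with vacuum $\Omega$, number operator $N$ and field operators $\varphi(h)=a(h)+a^\dagger(h)$. The second quantisation of $\tau_x$ is denoted $\widehat\tau_x$, and $\Gamma$ is reserved for the Gamma function. The exponential vectors $\epsilon(\psi)=\sum_n\psi^{\otimes n}/\sqrt{n!}$ satisfy $\langle\epsilon(h),\epsilon(\psi)\rangle=\ee^{\langle h,\psi\rangle}$ and
\begin{equation}\label{eq:exp}
a(h)\epsilon(\psi)=\langle h,\psi\rangle\epsilon(\psi),\qquad N\epsilon(\psi)=a^\dagger(\psi)\epsilon(\psi),\qquad \frac{d}{ds}\epsilon(\psi+sh)\Big\rvert_{s=0}=a^\dagger(h)\epsilon(\psi).
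\end{equation}
The Weyl operator $W(h)$ is the unitary with $W(h)\epsilon(\psi)=\ee^{-\lVert h\rVert^2/2-\langle h,\psi\rangle}\epsilon(h+\psi)$. It preserves $\cD(N)$ and $\cD(N^{1/2})$, and $W(h)W(h')=W(h+h')$ for real $h,h'$. Moreover,
\begin{equation}\label{eq:weyl}
W(h)^*a(\psi)W(h)=a(\psi)+\langle\psi,h\rangle,\qquad W(h)^*NW(h)=N+\varphi(h)+\lVert h\rVert^2.
\end{equation}
See \cite{Parthasarathy} for these facts. We also use the bound $\lVert(N+1)^{1/2}\varphi(h)(N+1)^{-1}\rVert\leq3\lVert h\rVert$.

\begin{lemma}\label{Lem:Weyl}
Let $\nu\geq1$, $R=(N+\nu)^{-1}$ and $h\neq0$. Then $\lVert R^{1/2}W(h)R^{1/2}\rVert\leq 2\nu^{-1/2}\lVert h\rVert^{-1}$.
\end{lemma}
\begin{proof}
Put $a=a(h/\lVert h\rVert)$. By \eqref{eq:weyl} we have $\lVert h\rVert W(h)=aW(h)-W(h)a$. Multiply by $R^{1/2}$ on both sides, and note that $aR^{1/2}$ and $R^{1/2}a$ have norm at most $1$.
\end{proof}

The next lemma follows by applying Fej\'er's theorem at the origin.
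\begin{lemma}\label{Lem:Fejer}
A continuous function on the torus with non-negative Fourier coefficients is the sum of its absolutely convergent Fourier series.
\end{lemma}

\section{The lattice polaron}
Fix a real function $f\in\ell^2(\ZZ^d)$ and put $f_x=\tau_xf$. For $t,g>0$ the Hamiltonian on $\ell^2(\ZZ^d)\otimes\cF$ is
\begin{equation*}
H=-t\sum_{x}\sum_{y\sim x}\lvert\delta_y\rangle\langle\delta_x\rvert\otimes1+\sum_x\lvert\delta_x\rangle\langle\delta_x\rvert\otimes\bigl(N-g\varphi(f_x)+g^2\lVert f\rVert^2\bigr).
\end{equation*}
It is selfadjoint on $\cD(1\otimes N)$. The constant $g^2\lVert f\rVert^2$ removes the polaron binding energy. Define
\begin{equation*}
\gamma(x)=\tfrac12\lVert f_x-f\rVert^2=\lVert f\rVert^2-\langle f,f_x\rangle .
\end{equation*}
\begin{hypothesis}\label{Hyp}
The function $\gamma$ is invariant under permutations and reflections of the coordinates, and
\begin{enumerate}
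\item[\textup{(1)}] $\gamma(e)=1$ for all $e$, and $\gamma(x)\geq1$ for all $x\neq0$.
\item[\textup{(2)}] There is $c_0\in(0,1]$ such that $\gamma(x)+\gamma(y)\geq\gamma(x+y)+c_0$ for all $x,y\neq0$.
\end{enumerate}
\end{hypothesis}
The condition $\gamma(e)=1$ only fixes the normalisation of $g$. The Holstein model is the case $f=\delta_0$, where $\gamma(x)=1$ for all $x\neq 0$. More generally, the hypothesis holds after normalisation whenever $\langle f,f_x\rangle$ is a decreasing and strictly convex function of $\lvert x\rvert$ or of the Euclidean length of $x$. Indeed, for an increasing concave function $\phi$, the quantity $\phi(r)+\phi(s)-\phi(r+s)$ is non-decreasing in $r$ and $s$. Examples are $\langle f,f_x\rangle\propto\ee^{-\lvert x\rvert/r}$ and the Coulomb type interaction $\langle f,f_x\rangle\propto(r+\lvert x\rvert)^{-1}$, for any $r>0$.

We combine the Lang--Firsov transformation with a passage to the frame of the electron. Put
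\begin{equation*}
\cU=\sum_x\lvert\delta_x\rangle\langle\delta_x\rvert\otimes\widehat\tau_xW(gf),\qquad W_x=W(gf)^*\widehat\tau_xW(gf)=W(g(f_x-f))\widehat\tau_x .
\end{equation*}
Then $W_xW_y=W_{x+y}$. By \eqref{eq:weyl} we have $(\cU^*H\cU\Psi)(x)=N\Psi(x)-t\sum_eW_e\Psi(x+e)$. A Fourier transformation in $x$ now gives the fiber operators
\begin{equation*}
H(k)=N-tV(k),\qquad V(k)=\sum_e\ee^{ik\cdot e}W_e,
\end{equation*}
which we define for all $k\in\CC^d$. Let $\Omega_y=\cU(\delta_y\otimes\Omega)=\delta_y\otimes W(gf_y)\Omega$ be the polaron at rest at $y$. For $\chi\in\cF$ and a bounded continuous function $F$ on the spectrum of $H$ we have
\begin{equation}\label{eq:fourier}
\langle\Omega_y,F(H)\cU(\delta_x\otimes\chi)\rangle=\int_{[-\pi,\pi]^d}\ee^{ik\cdot(y-x)}\langle\Omega,F(H(k))\chi\rangle\frac{dk}{(2\pi)^d}.
\end{equation}

For real $k$ the energy band is $E(k)=\inf\sigma(H(k))$, and the effective mass is given by $1/m_*=\partial_{k_1}^2E(0)$. If $P(k)$ is the ground state projection of $H(k)$, the quasi-particle weight is
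\begin{equation*}
Z(k)=\lVert P(k)W(-gf)\Omega\rVert^2 .
\end{equation*}
This is the squared overlap of the ground state with a bare electron, since $\cU(\delta_x\otimes W(-gf)\Omega)=\delta_x\otimes\Omega$.

\section{Results}
From now on we assume Hypothesis \ref{Hyp}, fix $K>0$ and suppose that
\begin{equation*}
0<t\leq Kg,\qquad g\geq g_0 .
\end{equation*}
The sufficiently large number $g_0$, the positive constants $c,C,C_1,\dots$ and all constants in $O(\cdot)$ depend only on $d$, $f$ and $K$. We put
\begin{equation}\label{eq:tstar}
G=g^2,\qquad\Delta=\frac{t^2}{2G},\qquad L=\prod_{e'\neq e}\frac{2}{\gamma(e-e')},\qquad t_*=t\ee^{-G}\frac{(2GL^2)^\Delta}{\Gamma(1+\Delta)} .
\end{equation}
By symmetry $L$ does not depend on $e$. In the Holstein model $L=2^{2d-1}$. Note that $\Delta\leq K^2/2$. Finally, let $\cS=\{k\in\CC^d\mid\lvert\textup{Im}\,k_j\rvert<1\text{ for all }j\}$ and $\Theta(k)=2\sum_j(1-\cos k_j)$.

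We begin with the estimate which isolates the band.
\begin{theorem}\label{Thm:Resolvent}
There is $\nu\geq1$, depending only on $d$ and $K$, such that for all $k\in\cS$
\begin{equation}\label{eq:resolvent}
\lVert(H(k)+2d\Delta+\nu)^{-1}-(N+\nu)^{-1}\rVert\leq C/g .
\end{equation}
In the disc $\lvert\zeta+2d\Delta\rvert\leq1/2$ the spectrum of $H(k)$ consists of one simple eigenvalue. This eigenvalue and its Riesz projection extend $E(k)$ and $P(k)$ analytically to $\cS$, and
\begin{enumerate}
\item[\textup{(1)}] $E(k)=-2d\Delta+O(1/g)$ and $\lVert P(k)-\lvert\Omega\rangle\langle\Omega\rvert\rVert\leq C/g$.
\item[\textup{(2)}] In this disc, $(H(k)-\zeta)^{-1}=(E(k)-\zeta)^{-1}P(k)+S(k,\zeta)$, where $S$ is analytic in $k$ and $\lVert S(k,\zeta)\rVert\leq C$.
\end{enumerate}
\end{theorem}

Our main result is the following theorem.
\begin{theorem}\label{Thm:Band}
For all $k\in\RR^d$,
\begin{equation*}
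E(k)-E(0)=t_*\Theta(k)\bigl(1+O(g^{-1/2})\bigr).
\end{equation*}
In particular, $1/m_*=2t_*(1+O(g^{-1/2}))$.
\end{theorem}

Since $\log(t_*\ee^{G}/t)=\Delta(2\log g+O(1))$, we can now say when the classical formula is valid.
\begin{corollary}\label{Cor:LF}
Let $t=t(g)\leq Kg$ and $m_0=1/(2t)$. Then $\ee^{-g^2}m_*/m_0$ converges to $1$ as $g$ tends to $\infty$ if and only if $t^2\log g/g^2$ converges to $0$. For fixed $t$ we have $m_*/m_0=\ee^{g^2}(1+O(g^{-1/2}))$.
\end{corollary}

The last result covers the Holstein model, where $\lVert f\rVert=1$.
\begin{theorem}\label{Thm:Weight}
Assume in addition that $\lVert f\rVert^2<2$. Then for all $k\in\RR^d$,
\begin{equation*}
Z(k)=16^{d\Delta}\,\ee^{-g^2\lVert f\rVert^2}\bigl(1+O(g^{-1/2})\bigr).
\end{equation*}
\end{theorem}
For the Holstein model the two theorems combine to give
\begin{equation*}
\frac{m_0}{m_*}=Z(0)\,\frac{(g^2/2)^\Delta}{\Gamma(1+\Delta)}\bigl(1+O(g^{-1/2})\bigr).
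\end{equation*}

\section{Proof of the resolvent estimate}
\begin{proof}[Proof of Theorem \ref{Thm:Resolvent}]
Write $V=V(k)$, $\mu=2d\Delta$, $R=(N+\nu)^{-1}$ and $R_1=(N+\mu+\nu)^{-1}$. For $x\neq0$ the displacement in $W_x$ has norm at least $g$, and $\widehat\tau_x$ commutes with $N$. Lemma \ref{Lem:Weyl} therefore gives
\begin{equation}\label{eq:Wx}
\lVert R^{1/2}W_xR^{1/2}\rVert\leq2\nu^{-1/2}g^{-1},\qquad x\neq 0,
\end{equation}
and the same bound holds with $R_1$. Hence $t\lVert R_1^{1/2}VR_1^{1/2}\rVert\leq12dK\nu^{-1/2}$. We fix $\nu$ so that this is at most $1/2$. Then
\begin{equation}\label{eq:factor}
T:=(H(k)+\mu+\nu)^{-1}=R_1^{1/2}\bigl(1-tR_1^{1/2}VR_1^{1/2}\bigr)^{-1}R_1^{1/2}
\end{equation}
exists, and $\lVert T\psi\rVert\leq2\lVert R^{1/2}\psi\rVert$ for all $\psi\in\cF$.

We compare $T$ with $T'=(1+\frac{t}{2G}V)R$. Direct calculation gives $(H(k)+\mu+\nu)T'=1+X$, where
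\begin{equation*}
X=(\mu-\Delta V^2)R+\frac{t}{2G}(N-2G+\mu+\nu)VR .
\end{equation*}
The terms with $e+e'=0$ in $\Delta V^2=\Delta\sum_{e,e'}\ee^{ik\cdot(e+e')}W_{e+e'}$ cancel $\mu$. Thus $\lVert R^{1/2}(\mu-\Delta V^2)R\rVert\leq C/g$ by \eqref{eq:Wx}. By \eqref{eq:weyl} we have $(N-2G)W_e=W_e(N+\varphi(\psi_e))$ for a vector $\psi_e$ with $\lVert\psi_e\rVert^2=2G$, and
\begin{equation*}
\lVert R^{1/2}W_e\varphi(\psi_e)R\rVert\leq\lVert R^{1/2}W_eR^{1/2}\rVert\,\lVert R^{-1/2}\varphi(\psi_e)R\rVert\leq C .
\end{equation*}
As $t/G\leq K/g$, we find $\lVert R^{1/2}X\rVert\leq C/g$. So $\lVert T'-T\rVert=\lVert TX\rVert\leq C/g$. Also $\lVert T'-R\rVert\leq C/g$, which proves \eqref{eq:resolvent}.

On the circle $\lvert\zeta\rvert=1/2$ it follows that $(H(k)+\mu-\zeta)^{-1}=T(1-(\zeta+\nu)T)^{-1}$ exists, is analytic in $k$, and differs from $(N-\zeta)^{-1}$ by $O(1/g)$. Integrating it against $1$ and $\zeta$ over the circle shows that the Riesz projection has rank one and that (1) holds. Part (2) follows from the maximum principle. For real $k$ the operator $T$ is positive by \eqref{eq:factor}, so $H(k)+\mu\geq\lVert T\rVert^{-1}-\nu=O(1/g)$. Hence the eigenvalue we found is the bottom of the spectrum.
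\end{proof}

\section{Coherent states and a random walk with memory}
In this section we turn matrix elements of the resolvent into expectations. We fix
\begin{equation*}
\eta=g^{-1/2},\qquad p=t_*/\eta,\qquad\lambda=p-E(0),\qquad t_\sharp=\ee^Gt_* .
\end{equation*}
Then $p\leq g^C\ee^{-G}$, and $\lambda=2d\Delta+O(1/g)$ by Theorem \ref{Thm:Resolvent}.

A \emph{state} is a pair $z=(x,\rho)$, where $x\in\ZZ^d$ and $\rho\geq0$ is a function on $\ZZ^d$ with $\sum_y\rho(y)\leq1$. Put $f_\rho=\sum_y\rho(y)f_y$. For a function $F$ of $\rho$, let $D_xF(\rho)$ be the derivative at $s=0$ of $F(\ee^{-s}\rho+(1-\ee^{-s})\delta_x)$. Define
\begin{align*}
v_x(\rho)&=G\langle f-f_x,f_\rho-f_x\rangle,\\
\kappa(x,y)&=\langle f-f_x,f_y-f_x\rangle=\gamma(x)+\gamma(y-x)-\gamma(y)\geq0 .
\end{align*}
Note that $v_0=0$. We usually omit the argument $\rho$.

\begin{lemma}\label{Lem:v}
The following statements hold.
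\begin{enumerate}
\item[\textup{(1)}] If $x\neq0$ then $c_0G(1-\rho(x))\leq v_x\leq CG$. In particular, $v_x+v_y\geq c_0G$ for distinct $x,y\neq0$.
\item[\textup{(2)}] For all $x,y$ we have $D_xv_y=G\kappa(y,x)-v_y\geq-v_y$.
\item[\textup{(3)}] For all $x,y$ we have $\lvert D_xv_y\rvert\leq CG(1-\rho(x))$. If $x\neq0$, this is at most $Cv_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $f_\rho-f_x=\sum_{y\neq x}\rho(y)(f_y-f_x)+(1-\sum_y\rho(y))(-f_x)$. The coefficients are non-negative and add up to $1-\rho(x)$. For $x\neq0$ and $y\neq x$, Hypothesis \ref{Hyp} gives $\kappa(x,y)\geq c_0$ and $\langle f-f_x,-f_x\rangle=\gamma(x)\geq c_0$. This proves (1). Parts (2) and (3) follow from $D_xv_y=G\langle f-f_y,f_x-f_\rho\rangle$.
\end{proof}

To a state we associate the vector
\begin{equation*}
\xi(x,\rho)=\delta_x\otimes W(gf)\epsilon(g(f_\rho-f))=\ee^{G\lVert f\rVert^2/2-G\langle f,f_\rho\rangle}\,\delta_x\otimes\epsilon(gf_\rho).
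\end{equation*}
Let $s_y(x,\rho)=1_{\{x=y\}}\ee^{-v_y(\rho)}$. The normalisation of $\xi$ is chosen so that
\begin{equation}\label{eq:overlap}
\langle\Omega_y,\xi(z)\rangle=\ee^{G\gamma(y)}s_y(z),\qquad\xi(y,\delta_y)=\ee^{G\gamma(y)}\Omega_y .
\end{equation}

Let $X_s$ be the continuous time random walk which jumps to each neighbour at rate $t$, and let $\rho_s$ solve $\dot\rho_s=\delta_{X_s}-\rho_s$. Then $z_s=(X_s,\rho_s)$ is a right continuous strong Markov process. We write $\EE_z$ for the expectation when it starts at $z$, and put
\begin{equation*}
M_s=\exp\Bigl(\int_0^s\bigl(2dt-\lambda-v_{X_r}(\rho_r)\bigr)dr\Bigr).
\end{equation*}

\begin{lemma}\label{Lem:FK}
We have $\ee^{-s(H+\lambda)}\xi(z)=\EE_z[M_s\xi(z_s)]$ and $\EE_z[M_s]\leq\ee^{CG-ps}$. Furthermore, $E(k)\geq E(0)$ for real $k$, so $H+\lambda\geq p$.
\end{lemma}
\begin{proof}
Let $H_0$ be $H$ without the hopping term. By \eqref{eq:exp},
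\begin{align*}
-H_0\xi(x,\rho)&=\bigl(ga^\dagger(f_x-f_\rho)+G\langle f_x,f_\rho\rangle-G\lVert f\rVert^2\bigr)\xi(x,\rho),\\
D_x\xi(x,\rho)&=\bigl(ga^\dagger(f_x-f_\rho)-G\langle f,f_x-f_\rho\rangle\bigr)\xi(x,\rho).
\end{align*}
Hence $-H_0\xi=D_x\xi-v_x\xi$. So $\ee^{-sH_0}\xi(x,\rho)=\exp(-\int_0^sv_x(\rho_r)dr)\xi(x,\rho_s)$, where $\rho_r$ is computed along the path which stays at $x$. The hopping term is bounded and maps $\xi(x,\rho)$ to $-t\sum_{y\sim x}\xi(y,\rho)$. The $n$th term of the Dyson series for $\ee^{-s(H+\lambda)}\xi(z)$ is therefore the contribution to $\EE_z[M_s\xi(z_s)]$ from paths with $n$ jumps. This proves the first claim.

Write $\xi(x,\rho)=\cU(\delta_x\otimes\chi)$, where $\lVert\chi\rVert\leq\ee^{CG}$. The numbers $\langle\Omega_y,\ee^{-s(H+\lambda)}\xi(z)\rangle$ are non-negative by \eqref{eq:overlap}. Using $v_x\leq CG$, equation \eqref{eq:fourier} and Lemma \ref{Lem:Fejer} we get
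\begin{equation*}
\ee^{-CG}\EE_z[M_s]\leq\sum_y\langle\Omega_y,\ee^{-s(H+\lambda)}\xi(z)\rangle=\langle\Omega,\ee^{-s(H(0)+\lambda)}\chi\rangle\leq\lVert\chi\rVert\ee^{-ps}.
\end{equation*}
For $z=(0,\delta_0)$ the same positivity gives $\langle\Omega,\ee^{-sH(k)}\Omega\rangle\leq\langle\Omega,\ee^{-sH(0)}\Omega\rangle$. Since $P(k)\Omega\neq0$, letting $s$ tend to $\infty$ yields $E(k)\geq E(0)$.
\end{proof}

Define the closed set of states
\begin{equation*}
\cT=\{(0,\rho)\mid\rho(0)\geq1-1/g\},
\end{equation*}
and let $\sigma=\inf\{s\geq0\mid z_s\in\cT\}$. For bounded measurable $F$ put
\begin{gather*}
\cR F(z)=\EE_z\int_0^\infty M_sF(z_s)ds,\qquad\cR_0F(z)=\EE_z\int_0^\sigma M_sF(z_s)ds,\\
\Pi F(z)=\EE_z[M_\sigma F(z_\sigma)1_{\{\sigma<\infty\}}].
\end{gather*}
These maps preserve positivity, and $\cR_0F$ depends only on the values of $F$ outside $\cT$. Call $F$ \emph{regular} if it is bounded, continuous and continuously differentiable along the motion between jumps, with $D_xF(x,\rho)$ bounded. For such $F$ define
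\begin{equation*}
\cA F(x,\rho)=D_xF(x,\rho)-(v_x+\lambda)F(x,\rho)+t\sum_{y\sim x}F(y,\rho).
\end{equation*}
Then $M_sF(z_s)-\int_0^sM_r\cA F(z_r)dr$ is a martingale by Dynkin's formula. We stop it at $\min(s,\sigma)$ and let $s$ tend to $\infty$, using the decay of $\EE_z[M_s]$. Taking first $F=1$ shows that $\Pi1$ is finite. For general regular $F$ we obtain the first of the identities
\begin{equation}\label{eq:dynkin}
\Pi F=F+\cR_0\cA F,\qquad\cR F=\cR_0F+\Pi\cR F .
\end{equation}
The second is the strong Markov property, and holds for all bounded measurable $F$.

The quantities we want to compute are
\begin{equation}\label{eq:h}
h_y(z)=p\langle\Omega_y,(H+\lambda)^{-1}\xi(z)\rangle=p\,\ee^{G\gamma(y)}\cR s_y(z),\qquad r_y=p\langle\Omega_0,(H+\lambda)^{-1}\Omega_y\rangle .
\end{equation}
They are non-negative, and $r_y\leq1$. On $\cT$ the functions $h_y$ are controlled by Theorem \ref{Thm:Resolvent}.

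\begin{lemma}\label{Lem:Target}
On $\cT$ we have $h_0=r_0+O(1/g)$, and $h_y\leq C$ for all $y$.
\end{lemma}
\begin{proof}
On $\cT$ we have $\xi=\cU(\delta_0\otimes\chi)$ with $\chi=\epsilon(g(f_\rho-f))$. Here $\lVert\chi\rVert\leq C$, which gives $h_y\leq C$. Moreover, $\chi-\Omega$ is orthogonal to $\Omega$ and $E(k)+\lambda\geq p$. Theorem \ref{Thm:Resolvent} thus yields $p\langle\Omega,(H(k)+\lambda)^{-1}(\chi-\Omega)\rangle=O(1/g)+O(p)$ for real $k$. Now apply \eqref{eq:fourier}.
\end{proof}

\section{An approximate solution and a barrier}
In this section we construct a function $u$ which is close to $1$ on $\cT$ and satisfies $\cA u\approx t_\sharp\sum_es_e$. This is the step which determines $t_*$.

For $\lvert x\rvert=2$ we have $1\leq\gamma(x)<2$, and we put $\ell_x(\theta)=\gamma(x)+(2-\gamma(x))\theta$. The neighbours of $e$ are $0$ and the points $e-e'$ with $e'\neq e$. For $0<\theta\leq1$ and functions $F$ of $\theta$ define
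\begin{equation*}
B(\theta)=\theta^\Delta\prod_{e'\neq e}\Bigl(\frac{\ell_{e-e'}(\theta)}{\gamma(e-e')}\Bigr)^\Delta,\qquad I[F]=F(1)+\int_0^1B(\theta)\frac{F(\theta)-F(1)}{1-\theta}d\theta .
\end{equation*}
By symmetry $B$ does not depend on $e$. With $A=(2G)^\Delta/\Gamma(1+\Delta)$ we have $t_\sharp=tAL^{2\Delta}$. For $v\geq0$ let
\begin{equation*}
\alpha(v)=A\Delta\,I[\theta^{-1}\ee^{-v\theta}],\qquad b(v)=At\,I[\ee^{-v\theta}],\qquad b_x(v)=2A\Delta\,I[\ell_x^{-1}\ee^{-v\theta}].
\end{equation*}
The following lemma is proven in Appendix \ref{App}.

\begin{lemma}\label{Lem:Profile}
The functions $\alpha$, $b$ and $b_x$ are smooth and positive, and
\begin{align}
2G\alpha'+tb&=0,\label{eq:ode0}\\
-vb'-(v+2d\Delta)b+t\alpha+t\sum_{e'\neq e}b_{e-e'}&=tAL^\Delta\ee^{-v},\label{eq:ode1}\\
G(2-\gamma(x))b_x'-G\gamma(x)b_x+tb&=0.\label{eq:ode2}
\end{align}
Furthermore:
\begin{enumerate}
\item[\textup{(1)}] $\alpha(v)\geq A\ee^{-v}$ and $c\leq\alpha(v)(1+v)^\Delta G^{-\Delta}\leq C$. For $v\geq1$ we have $\alpha(v)=(2G/v)^\Delta(1+O(1/v))$.
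\item[\textup{(2)}] $b\leq Ct\alpha/(1+v)$ and $\lvert\alpha'\rvert+b_x+\lvert b_x'\rvert\leq C\Delta\alpha/(1+v)$.
\item[\textup{(3)}] $-v\alpha'/\alpha=\Delta+O(1/(1+v))$.
\end{enumerate}
\end{lemma}

Put $\Phi=\prod_e\alpha(v_e)$ and $\Phi_e=\Phi/\alpha(v_e)$. The approximate solution is
\begin{equation*}
u(x,\rho)=\begin{cases}
\Phi&x=0,\\
\Phi_e\,b(v_e)&x=e,\\
\sum_{e\sim x}\Phi_e\,b_x(v_e)&\lvert x\rvert=2,\\
0&\lvert x\rvert\geq3.
\end{cases}
\end{equation*}
By Lemma \ref{Lem:v} at most one $v_e$ is smaller than $c_0G/2$, and $v_e=2G+O(g)$ on $\cT$. Using also $\alpha'<0$ and $D_xv_e\geq-v_e$ we obtain
\begin{equation}\label{eq:Phi}
c\leq\Phi\leq CG^\Delta\leq Ct_\sharp/t,\qquad D_x\Phi\leq C\Phi\ \text{ for all }x,\qquad u=1+O(1/g)\ \text{ on }\cT .
\end{equation}

To measure errors we put $\omega_y=\ee^{-2\lvert y\rvert}$ and, for $x,y\neq0$,
\begin{equation*}
q_y=\frac1{1+v_y},\qquad q=\sum_{y\neq0}\omega_yq_y,\qquad Q_x=\sum_{y\neq0,x}\omega_y\ee^{-3\lvert x-y\rvert}q_y .
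\end{equation*}
Since $\omega_y\ee^{-3\lvert x-y\rvert}\leq\omega_x\ee^{-\lvert x-y\rvert}$, we have
\begin{equation}\label{eq:Q}
Q_x\leq C\omega_x\sup_{y\neq0,x}q_y .
\end{equation}
Define the weight $w$ by
\begin{equation*}
w(0,\rho)=\Phi\,(1+Gq),\qquad w(x,\rho)=t\Phi\,(\omega_x+tQ_x)\quad\text{for }x\neq0 .
\end{equation*}

\begin{lemma}\label{Lem:Approx}
The function $u$ is regular and $\lvert\cA u-t_\sharp\sum_es_e\rvert\leq Cw/g$.
\end{lemma}
\begin{proof}
Regularity is clear. We use Lemmas \ref{Lem:v} and \ref{Lem:Profile} throughout, together with $\Delta\leq Ct/g$.

\emph{The case $x=0$.} Here $D_0v_e=2G-v_e$. By \eqref{eq:ode0} and $\lambda=2d\Delta+O(1/g)$,
\begin{equation*}
\cA u=\Phi\Bigl(-\sum_e\frac{v_e\alpha'(v_e)}{\alpha(v_e)}-\lambda\Bigr)=\Phi\,O(q+1/g)=O(w/g).
\end{equation*}

\emph{The case $x=e$.} Here $D_ev_e=-v_e$, so \eqref{eq:ode1} gives
\begin{equation*}
\cA u=\Phi_etAL^\Delta\ee^{-v_e}+(2d\Delta-\lambda)u+b(v_e)D_e\Phi_e+t\sum_{\substack{y\sim e\\y\neq0}}\ \sum_{\substack{e'\sim y\\e'\neq e}}\Phi_{e'}b_y(v_{e'}).
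\end{equation*}
The second term is $O(t\Phi/g)$. Since $\lvert D_ev_{e'}\rvert\leq Cv_e$, the last two terms are bounded by
\begin{equation*}
Ct\Delta\Phi\sum_{e'\neq e}q_{e'}\leq Cg^{-1}t^2\Phi Q_e .
\end{equation*}
The first term differs from $t_\sharp s_e$ by $tAL^\Delta\ee^{-v_e}(\Phi_e-L^\Delta)$. If $v_e\leq g$, then $v_{e'}=G\gamma(e-e')+O(g)$ for $e'\neq e$, because $\kappa(e',e)=\gamma(e-e')$. Hence $\Phi_e=L^\Delta+O(1/g)$ and $A\ee^{-v_e}\leq\alpha(v_e)\leq C\Phi$, so the difference is $O(t\Phi/g)$. If $v_e>g$, the difference is at most $tg^C\ee^{-g}$ in modulus, which is again $O(t\Phi/g)$.

\emph{The case $\lvert x\rvert=2$.} For $e\sim x$ we have $\kappa(e,x)=2-\gamma(x)$ and $\kappa(x,e)=\gamma(x)$. By \eqref{eq:ode2},
\begin{equation*}
\cA u=\sum_{e\sim x}\Bigl(\Phi_e\bigl(-v_eb_x'(v_e)+(G\gamma(x)-v_x-\lambda)b_x(v_e)\bigr)+b_x(v_e)D_x\Phi_e\Bigr).
\end{equation*}
Here $\lvert G\gamma(x)-v_x\rvert=\lvert D_ev_x\rvert\leq Cv_e$. Since $(1+v_e)(1+v_{e'})\geq c_0G$ for $e'\neq e$, we also have $\lvert D_x\Phi_e\rvert\leq C\Phi_e\sum_{e'\neq e}Gq_{e'}\leq C\Phi_e(1+v_e)$. Thus $\cA u=O(\Delta\Phi)=O(t\Phi/g)$.

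\emph{The case $\lvert x\rvert\geq3$.} If $\lvert x\rvert=3$ then $0\leq\cA u\leq Ct\Delta\Phi\sum_eq_e\leq Cg^{-1}t^2\Phi Q_x$. If $\lvert x\rvert\geq4$ then $\cA u=0$.
\end{proof}

The next lemma will allow us to bound $\cR_0w$.
\begin{lemma}\label{Lem:Barrier}
There is a regular function $Y\geq0$ such that
\begin{equation}\label{eq:barrier}
\cA Y\leq-\tfrac12w+C(\log g)\,t_\sharp\sum_{y\neq0}\omega_ys_y\qquad\text{outside }\cT .
\end{equation}
Furthermore, $(u+Y)(x,\rho)\leq C(\log g)t_\sharp\omega_x$ for $x\neq0$, and $Y(x,0)\leq C(\log g)\omega_x$ for all $x$.
\end{lemma}
\begin{proof}
\emph{Step 1: a function which is effective for $x\neq0$.} Let $C_1=60/c_0$ and
\begin{equation*}
J(0,\rho)=0,\qquad J(x,\rho)=\omega_xq_x+C_1\frac tGQ_x\quad\text{for }x\neq0 .
\end{equation*}
From $D_xv_y\geq-v_y$ we get $D_xq_y\leq q_y$. Together with \eqref{eq:Phi} this gives $D_x(\Phi J)\leq C\Phi J$. Let $x\neq0$. We have $\sum_{y\sim x,\,y\neq0}\omega_yq_y\leq\ee^3Q_x$, and $Q_y\leq\omega_xq_x+\ee^3Q_x$ for every non-zero $y\sim x$. Using $t^2/G\leq K^2$ we find
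\begin{equation*}
\Phi^{-1}\cA(\Phi J)(x,\rho)\leq(C-v_x)\omega_xq_x+tQ_x\Bigl(\ee^3+\frac Cg-C_1\frac{v_x}G\Bigr).
\end{equation*}
The first term is at most $-\omega_x+C\omega_xq_x$. If $v_x\geq c_0G/2$, the last bracket is at most $-1$. If $v_x<c_0G/2$, then $q_y\leq C/G$ for all $y\neq0,x$, so $tQ_x\leq C\omega_x/g$ by \eqref{eq:Q}. In both cases
\begin{equation}\label{eq:J1}
\cA(t\Phi J)(x,\rho)\leq-w+Ct\Phi\,\omega_x(q_x+1/g),\qquad x\neq0 .
\end{equation}
At the origin only the hopping term contributes, and
\begin{equation}\label{eq:J0}
\cA(t\Phi J)(0,\rho)=t^2\Phi\sum_eJ(e,\rho)\leq CG\Phi q\leq Cw .
\end{equation}

\emph{Step 2: a function which is effective for $x=0$.} Choose $C_2$ with $C_2Gq_y\geq1$ for all $y\neq0$ and all $\rho$. Put $C_3=2+2\sum_y\omega_y$ and
\begin{equation*}
n(\rho)=\sum_{y\neq0}\omega_y\log(C_2Gq_y)+C_3\log\bigl(1+g(1-\rho(0))\bigr).
\end{equation*}
Then $0\leq n\leq C\log g$, and $\cA(nu)=n\cA u+uD_xn$ at $(x,\rho)$. We have
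\begin{equation*}
D_0\log q_y=(v_y-2G\gamma(y))q_y\leq1-2Gq_y .
\end{equation*}
If $\rho(0)<1-1/g$, then $D_0$ applied to the last logarithm in $n$ is at most $-1/2$. Hence $D_0n\leq-1-2Gq$, and so
\begin{equation}\label{eq:n0}
uD_0n\leq-w\qquad\text{at }(0,\rho)\notin\cT .
\end{equation}
For $x\neq0$ and any $e$ we have $D_xn\leq C(1+g\rho(0))\leq C(1+v_e/g)$, since $\rho(0)\leq1-\rho(e)$. Moreover, $u(e,\rho)\leq Ct\Phi q_e$, and $u(x,\rho)\leq Cg^{-1}t\Phi\sum_eq_e$ for $\lvert x\rvert=2$. Therefore
\begin{equation}\label{eq:n1}
uD_xn\leq Ct\Phi\,\omega_x(q_x+1/g)\qquad\text{at }(x,\rho),\ x\neq0 .
\end{equation}

\emph{Step 3.} Let $Y=t\Phi J+C_4nu$. By \eqref{eq:J0} and \eqref{eq:n0} we can fix $C_4$ so that $\cA Y\leq-w+C_4n\cA u$ at $(0,\rho)\notin\cT$. For $x\neq0$, equations \eqref{eq:J1} and \eqref{eq:n1} give
\begin{equation*}
\cA Y\leq-w+C_5t\Phi\,\omega_x(q_x+1/g)+C_4n\cA u .
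\end{equation*}
For large $g$ we have $C_5(q_x+1/g)\leq\frac14+C\ee^{-v_x}$. As $t\Phi\leq Ct_\sharp$, the middle term is at most $\frac14w+Ct_\sharp\omega_xs_x$. By Lemma \ref{Lem:Approx}, $C_4n\cA u\leq\frac14w+C(\log g)t_\sharp\sum_es_e$ for large $g$. This proves \eqref{eq:barrier}.

All series above converge uniformly together with their derivatives, so $Y$ is regular. For $x\neq0$ we have $J\leq C\omega_x$ and $u\leq Ct\Phi\omega_x$, which gives the bound on $u+Y$. At $\rho=0$ we have $v_y=G\gamma(y)$. Hence $q_y\leq1/G$, $\Phi=\alpha(G)^{2d}\leq C$, $tJ(x,0)\leq C\omega_x/g$ and
\begin{equation}\label{eq:u0}
u(x,0)=4^{d\Delta}1_{\{x=0\}}+O(\omega_x/g).
\end{equation}
The bound on $Y(x,0)$ follows.
\end{proof}

We can now combine these lemmas into a single identity.
\begin{proposition}\label{Prop:Main}
Let $\cE=g^{-1}Y+\eta^2\sum_{y\neq0}\omega_yh_y$. At every state,
\begin{equation*}
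h_0=(r_0+O(\eta))\Bigl(u+\eta\sum_eh_e\Bigr)+O(\cE).
\end{equation*}
\end{proposition}
\begin{proof}
By \eqref{eq:h} and Hypothesis \ref{Hyp} we have $t_\sharp\cR s_y\leq\eta h_y$ for $y\neq0$, with equality for $\lvert y\rvert=1$. Apply \eqref{eq:dynkin} to $Y$. Since $\Pi Y\geq0$, Lemma \ref{Lem:Barrier} gives
\begin{equation*}
\tfrac12\cR_0w\leq Y+C\eta\log g\sum_{y\neq0}\omega_yh_y .
\end{equation*}
As $g^{-1}\log g\leq\eta$, this implies $g^{-1}\cR_0w\leq C\cE$. Next apply \eqref{eq:dynkin} to $u$. Equation \eqref{eq:Phi} and Lemma \ref{Lem:Approx} yield
\begin{equation*}
(1+O(1/g))\,\Pi1=u+t_\sharp\sum_e\cR_0s_e+O(\cE).
\end{equation*}
By \eqref{eq:dynkin} and Lemma \ref{Lem:Target}, $t_\sharp\cR_0s_e=\eta(h_e-\Pi h_e)=\eta h_e+O(\eta\,\Pi1)$. Therefore
\begin{equation*}
\Pi1=(1+O(\eta))\Bigl(u+\eta\sum_eh_e\Bigr)+O(\cE).
\end{equation*}
Finally, $h_0=p\cR_0s_0+\Pi h_0$. The first term is $O(\cE)$, because $s_0\leq Cw$ and $p\leq1/g$. The second equals $(r_0+O(1/g))\Pi1$ by Lemma \ref{Lem:Target}.
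\end{proof}

\section{Proof of Theorems \ref{Thm:Band} and \ref{Thm:Weight}}
We write $(\omega*r)_y=\sum_x\omega_xr_{y-x}$, and recall that $\eta^2=1/g$.

\begin{proof}[Proof of Theorem \ref{Thm:Band}]
Put $\delta(k)=E(k)-E(0)$, so that $E(k)+\lambda=p+\delta(k)$. By \eqref{eq:fourier} and Lemma \ref{Lem:Fejer}, the series $\widehat r(k)=\sum_yr_y\ee^{ik\cdot y}$ converges absolutely for real $k$ and equals $p\langle\Omega,(H(k)+\lambda)^{-1}\Omega\rangle$. Theorem \ref{Thm:Resolvent} gives
\begin{equation}\label{eq:pole}
\Bigl(1+\frac{\delta(k)}p\Bigr)\bigl(\widehat r(k)-p\langle\Omega,S(k,-\lambda)\Omega\rangle\bigr)=\langle\Omega,P(k)\Omega\rangle=1+O(\eta^2).
\end{equation}
In particular, $\sum_yr_y=1+O(\eta^2)$.

Let $y\neq0$. By \eqref{eq:overlap} and translation invariance, $h_x(y,\delta_y)=\ee^{G\gamma(y)}r_{y-x}$. By Lemma \ref{Lem:Barrier},
\begin{equation*}
\ee^{-G\gamma(y)}(u+Y)(y,\delta_y)\leq C(\log g)t_*\omega_y\leq\eta^2\omega_y .
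\end{equation*}
Evaluating Proposition \ref{Prop:Main} at $(y,\delta_y)$ therefore gives
\begin{equation}\label{eq:r}
r_y=\eta r_0\sum_er_{y-e}+O\bigl(\eta^2(\omega_y+(\omega*r)_y)\bigr),\qquad y\neq0 .
\end{equation}
For $j\geq1$ let $\Sigma_j=\sum_{y\neq0}\min(\ee^{\lvert y\rvert},j)\,r_y$, which is finite. We have $\min(\ee^{\lvert x+y\rvert},j)\leq\ee^{\lvert x\rvert}\min(\ee^{\lvert y\rvert},j)$ and $\sum_x\ee^{\lvert x\rvert}\omega_x<\infty$. Hence \eqref{eq:r} implies $\Sigma_j\leq C\eta(1+\Sigma_j)$, and so $\Sigma_j\leq C\eta$. Letting $j$ tend to $\infty$ we find
\begin{equation*}
\sum_{y\neq0}\ee^{\lvert y\rvert}r_y\leq C\eta,\qquad r_0=1+O(\eta).
\end{equation*}
Inserting this into \eqref{eq:r} yields
\begin{equation*}
\sum_{y\neq0}\ee^{\lvert y\rvert}\,\bigl\lvert r_y-\eta1_{\{\lvert y\rvert=1\}}\bigr\rvert\leq C\eta^2 .
\end{equation*}
Thus $\widehat r$ is analytic in $\cS$, and there
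\begin{equation*}
\widehat r(k)=\sum_yr_y-\sum_{y\neq0}r_y(1-\ee^{ik\cdot y})=1-\eta\Theta(k)+O(\eta^2).
\end{equation*}
Equation \eqref{eq:pole} extends to $\cS$ by analyticity and Theorem \ref{Thm:Resolvent}. It gives $\delta(k)/p=\eta\Theta(k)+O(\eta^2)$. Since $p\eta=t_*$, we have shown
\begin{equation*}
\lvert\delta(k)-t_*\Theta(k)\rvert\leq C\eta t_*,\qquad k\in\cS .
\end{equation*}
The function $\delta-t_*\Theta$ and its gradient vanish at $0$, because $E$ has a minimum there. By Cauchy's estimates its second derivatives are $O(\eta t_*)$ on $\RR^d$. For $k\in[-\pi,\pi]^d$ it is therefore bounded by $C\eta t_*\sum_jk_j^2\leq C\eta t_*\Theta(k)$. By periodicity this proves the formula for the band. The bound on the second derivatives gives the formula for $m_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Weight}]
Let $\beta_x=h_0(x,0)\geq0$ and $\chi=W(-gf)\Omega$. We have $\xi(x,0)=\ee^{G\lVert f\rVert^2/2}\cU(\delta_x\otimes\chi)$, so $h_y(x,0)=\beta_{x-y}$. By \eqref{eq:fourier} and Lemma \ref{Lem:Fejer} the sequence $\beta$ is summable, and for real $k$
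\begin{align}
\sum_x\beta_x\ee^{ik\cdot x}&=\ee^{G\lVert f\rVert^2/2}\,p\langle\Omega,(H(k)+\lambda)^{-1}\chi\rangle\nonumber\\
&=\ee^{G\lVert f\rVert^2/2}\bigl((1+O(\eta))\langle\Omega,P(k)\chi\rangle+O(p)\bigr).\label{eq:beta}
\end{align}
Here we used Theorem \ref{Thm:Resolvent} and $\delta(k)/p=O(\eta)$.

Now evaluate Proposition \ref{Prop:Main} at $(x,0)$. Using $r_0=1+O(\eta)$, equation \eqref{eq:u0} and the bound on $Y(x,0)$ we get
\begin{equation*}
\beta_x=4^{d\Delta}1_{\{x=0\}}+O\bigl(\eta(\omega_x+(\omega*\beta)_x)\bigr).
\end{equation*}
Summing over $x$ shows that $\sum_x\beta_x\leq C$. Hence the left side of \eqref{eq:beta} equals $4^{d\Delta}+O(\eta)$. Since $\lVert f\rVert^2<2$, the number $p\,\ee^{G\lVert f\rVert^2/2}$ is exponentially small. Finally, $P(k)$ is an orthogonal projection of rank one, so
\begin{equation*}
\lvert\langle\Omega,P(k)\chi\rangle\rvert=\lVert P(k)\Omega\rVert\,\lVert P(k)\chi\rVert=(1+O(1/g))Z(k)^{1/2}.
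\end{equation*}
We conclude that $\ee^{G\lVert f\rVert^2/2}Z(k)^{1/2}=4^{d\Delta}(1+O(\eta))$.
\end{proof}

\appendix
\section{Properties of the profile functions}\label{App}
\begin{proof}[Proof of Lemma \ref{Lem:Profile}]
We have $\theta^\Delta\leq B(\theta)\leq\theta^\Delta(1+C\theta)$ and $B(1)=L^\Delta$. As $\Delta>0$, all integrals converge and may be differentiated in $v$. If $F$ is positive and non-increasing then $I[F]>0$, which gives positivity. Equations \eqref{eq:ode0} and \eqref{eq:ode2} follow from the linearity of $I$ and $2G\Delta=t^2$.

The left side of \eqref{eq:ode1} equals $At\,I[F]$ with
\begin{equation*}
F(\theta)=\ee^{-v\theta}\Bigl(-v(1-\theta)+\Delta\Bigl(\frac1\theta-1\Bigr)+\Delta\sum_{e'\neq e}\Bigl(\frac2{\ell_{e-e'}(\theta)}-1\Bigr)\Bigr).
\end{equation*}
Since $2-\ell_x(\theta)=(1-\theta)\ell_x'(\theta)$, this can be written as
\begin{equation*}
F(\theta)=\frac{1-\theta}{B(\theta)}\,\frac d{d\theta}\bigl(B(\theta)\ee^{-v\theta}\bigr).
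\end{equation*}
Thus $F(1)=0$ and $I[F]=B(1)\ee^{-v}=L^\Delta\ee^{-v}$, which proves \eqref{eq:ode1}.

From $\theta^{-1}\ee^{-v\theta}-\ee^{-v}\geq\ee^{-v}(1-\theta)/\theta$ we get
\begin{equation*}
\alpha(v)\geq A\ee^{-v}\Delta\int_0^1\theta^{\Delta-1}d\theta=A\ee^{-v}.
\end{equation*}
Let $\phi$ be one of the functions $1/\theta$, $1$, $1/\ell_x$ and $\theta/\ell_x$. The mean value theorem on $[1/2,1]$ gives
\begin{equation*}
I[\phi\,\ee^{-v\theta}]=\int_0^{1/2}\theta^\Delta(1+O(\theta))\phi(\theta)\ee^{-v\theta}d\theta+O\bigl((1+v)\ee^{-v/2}\bigr),
\end{equation*}
uniformly for $0<\Delta\leq K^2/2$. For the three bounded choices of $\phi$ this is $O((1+v)^{-\Delta-1})$. For $\phi=1/\theta$ it gives $\alpha\leq CA$. For $v\geq1$ we extend the integrals to $(0,\infty)$ and use $\Delta\Gamma(\Delta)=\Gamma(1+\Delta)$ to find
\begin{equation*}
\alpha(v)=\Bigl(\frac{2G}v\Bigr)^\Delta\bigl(1+O(1/v)\bigr),\qquad b(v)=\frac tv\Bigl(\frac{2G}v\Bigr)^\Delta\bigl(1+O(1/v)\bigr).
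\end{equation*}
Since $cG^\Delta\leq A\leq CG^\Delta$, these estimates prove (1). Parts (2) and (3) now follow, using $\alpha'=-\Delta b/t$.
\end{proof}

\end{document}
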